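# A short proof of the invariance theorems of Ćwiszewski, Gabor and Kryszewski

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ćwiszewski, Gabor and Kryszewski gave Dini-derivative criteria for a sublevel set to be invariant under $\dot u\in -Au+f(u)$, where $A$ is quasi $m$-accretive. Their criterion that is tested only on $D(A)$ rests on an existence, uniqueness and regularity theory for this equation. We derive the criteria from two short lemmas and use no such theory. The argument also removes every assumption on $f$ other than continuity, and removes reflexivity when $A$ is linear.

## 1. The theorem

Let $X$ be a real Banach space and $A$ a possibly multivalued operator such that $A+\alpha I$ is $m$-accretive for some $\alpha\ge0$. Put $D=\overline{D(A)}$. Let $\Omega\subset X$ be open and $f:\Omega\to X$ continuous. A *solution* is an integral solution $u:[0,\tau)\to D\cap\Omega$ of
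$$\dot u\in -Au+f(u).\tag{E}$$

Let $V:X\to\mathbb R$ be locally Lipschitz, put
$$K=\{x\in D: V(x)\le0\},\qquad K^0=\{x\in D:V(x)<0\},$$
and assume $K\subset\Omega$. A set is *invariant* if every solution starting in it stays in it. The set $K$ is *strictly invariant* if every solution starting in $K$ lies in $\operatorname{int}K$ for $t>0$.

A *uniqueness function* is a continuous $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ such that $\dot y=\omega(y)$, $y(0)=0$ has only the zero solution on every interval $[0,\tau)$.

Write $D_+$ for the lower right Dini derivative. For $x\in D$ and a constant $v\in X$, let $t\mapsto S_v(t)x$ be the integral solution of $\dot u\in-Au+v$, $u(0)=x$, and set
$$D_AV(x;v)=\liminf_{h\downarrow0}\frac{V(S_v(h)x)-V(x)}{h}\in[-\infty,\infty].$$

**Theorem 1.** *Let $E=D$. If $X$ is reflexive, or if $-A$ generates a linear $C_0$-semigroup, one may instead take $E=D(A)$. Consider the two conditions*

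> **(H$_\pm$)** *Every $z\in\partial K$ has an open neighbourhood $U\subset\Omega$ and a uniqueness function $\omega$ such that*
> $$D_AV(x;f(x))\le\omega(|V(x)|)\quad\text{for all }x\in E\cap U\text{ with }\pm V(x)>0.$$

*(a) If (H$_+$) holds, then $K$ is invariant.*

*(b) If $K^0=\operatorname{int}K$ and (H$_-$) holds, then $K^0$ is invariant.*

*(c) If the hypotheses of (a) and (b) hold and $D_AV(z;f(z))<0$ for all $z\in\partial K$, then $K$ is strictly invariant.*

### Previous results

Cannarsa, Da Prato and Frankowska proved criteria of this kind for the distance function. They treated linear $A$ with quasi-dissipative $f$ in [4], and self-adjoint $A$ in a Hilbert space in [5]. The general criteria are due to Ćwiszewski, Gabor and Kryszewski [8], whose statements we quote from the arXiv version of December 2020. Theorem 1 contains them as follows.

| | (a) | (b) | (c) |
|---|---|---|---|
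| $E=D$ | [8, Thm 1.1] | [8, Thm 1.6] | [8, Thm 1.8] |
| $E=D(A)$, $X$ reflexive | [8, Thm 1.3] | [8, Thm 1.7] | [8, Thm 1.9] |

In the second row, [8] makes three further assumptions:

- $f$ satisfies a one-sided estimate governed by a "slow function";
- $f$ is bounded on bounded sets;
- $\omega$ is nondecreasing.

I know of no other proof in this generality. Bothe's recent paper [3] develops viability, that is, the existence of some solution that stays in $K$, and cites [8] as complementary.

### What is new

The main work in [8] is the case $E=D(A)$. There a given solution is approximated by strong solutions of (E) starting in $D(A)$. Constructing these takes a fixed-point argument, Lasota–Yorke approximation of $f$, a priori bounds and continuation, a convergence argument with slow functions, and regularity theory for (E) [8, Prop. 2.6, Thm 2.7]. The limit argument is then run separately for $K$ and for $K^0$.

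Lemma 3 below replaces all of this by one paragraph. It says that **the inequality on $D(A)$ implies the same inequality on $D$**. The idea is to freeze the forcing at $v=f(x)$ *before* approximating $x$. Only the semigroup $S_v$ then appears, so (E) never has to be solved. The three further assumptions are not needed, and the case of linear $A$ in an arbitrary Banach space follows from the same argument.

In both rows, the elementary Lemma 2 replaces Perron's comparison theorem and maximal solutions. It treats the two sides of $\partial K$ at once.

The proof of Theorem 1 is Section 3. Section 4 treats the two remaining variants, [8, Thms 1.2 and 1.4], and is not needed for Theorem 1.

**Credit for ideas.** Tangency and Lyapunov conditions in terms of $S_v$ are well established; see [2, 6]. Identity (3) below is [8, Prop. 3.2], and we reprove it by the same estimate. The integral in Lemma 2 is Osgood's [11]; see [10] for its use with barrier functions.

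## 2. Two textbook facts

We use two standard facts about accretive operators. Both are also quoted in [8], and neither involves $f$, $V$ or $K$.

**Fact A** (Bénilan; see [1, §4.1]). For $x\in D$ and $w\in L^1(0,T;X)$, the problem $\dot u\in-Au+w$, $u(0)=x$ has a unique integral solution $u(\cdot\,;x,w)\in C([0,T];D)$. It satisfies $u(t+h;x,w)=u(h;u(t;x,w),w(t+\cdot))$ and
$$\|u(t;x,w)-u(t;\tilde x,\tilde w)\|\le e^{\alpha t}\Big(\|x-\tilde x\|+\int_0^t\|w-\tilde w\|\,ds\Big).\tag{1}$$

By definition, $u$ solves (E) when $u=u(\cdot\,;u(0),f\circ u)$.

**Fact B** (see [7] and [1, §4.1]). Suppose that $X$ is reflexive or that $-A$ generates a linear $C_0$-semigroup. For $y\in D(A)$ and $v\in X$, the curve $t\mapsto S_v(t)y$ is Lipschitz on bounded intervals and lies in $D(A)$ for almost every $t$.

The short classical proof of Fact B is recalled in the Appendix.

## 3. Proof of Theorem 1

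Let $V$ be $L$-Lipschitz near $x\in D$, and let $w$ be continuous. By (1),
$$|V(u(h;x,w))-V(S_v(h)x)|\le Lh\,\|w(0)-v\|+o(h)\qquad(h\downarrow0).$$
For a solution $u$ of (E), take $x=u(t)$, $w=f(u(t+\cdot))$ and $v=w(0)$. This gives
$$D_+(V\circ u)(t)=D_AV\big(u(t);f(u(t))\big)\quad\text{for every }t.\tag{3}$$
Taking instead a constant $w\equiv v'$ gives
$$D_AV(x;v)\le D_AV(x;v')+L\|v-v'\|.\tag{4}$$

**Lemma 2.** *Let $\omega$ be a uniqueness function. Let $g:[a,b]\to\mathbb R$ be continuous, with $g(a)<g(b)$ and one of these two values equal to $0$. Then $D_+g(t)>\omega(|g(t)|)$ for some $t\in(a,b)$.*

*Proof.* Put $r=g(b)-g(a)$. Then $\int_0^r ds/\omega(s)=\infty$, where $1/0=\infty$. Otherwise $\rho\mapsto\int_0^\rho ds/\omega(s)$ would be continuous and strictly increasing on $[0,r]$, with derivative $1/\omega(\rho)\in(0,\infty]$ at every point. Its inverse would then be a nonzero solution of $\dot y=\omega(y)$, $y(0)=0$.

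By monotone convergence, there is therefore an $\varepsilon>0$ such that
$$\psi(t)=\int_0^{g(t)}\frac{ds}{\omega(|s|)+\varepsilon}-t$$
satisfies $\psi(a)<\psi(b)$. Let $t\in(a,b)$ be the last time at which $\psi$ equals $\frac12(\psi(a)+\psi(b))$. Then $\psi>\psi(t)$ on $(t,b]$. Since the integrand is positive and continuous,
$$0\le D_+\psi(t)=\frac{D_+g(t)}{\omega(|g(t)|)+\varepsilon}-1.\qquad\square$$

**Lemma 3.** *Suppose that $X$ is reflexive or that $-A$ generates a linear $C_0$-semigroup. Let $W\subset\Omega$ be open and $G:W\to\mathbb R$ continuous. If $D_AV(x;f(x))\le G(x)$ holds on $W\cap D(A)$, then it holds on $W\cap D$.*

*Proof.* Fix $x\in W\cap D$ and $c>G(x)$, and put $v=f(x)$. Choose an open ball $B\subset W$ about $x$ on which $V$ is $L$-Lipschitz and $G+L\|f-v\|\le c$. By (4),
$$D_AV(y;v)\le c\qquad\text{for all }y\in B\cap D(A).$$
By (1), the map $(t,y)\mapsto S_v(t)y$ is continuous. So there is $\delta>0$ such that $S_v(t)y\in B$ whenever $0\le t\le\delta$, $y\in D(A)$ and $\|y-x\|<\delta$.

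For such $y$, Fact B shows that $t\mapsto V(S_v(t)y)$ is Lipschitz on $[0,\delta]$, with derivative $D_AV(S_v(t)y;v)\le c$ for almost every $t$. Hence
$$V(S_v(h)y)-V(y)\le ch\qquad(0\le h\le\delta).$$
Let $y\to x$ within $D(A)$, divide by $h$, and let $h\downarrow0$. This gives $D_AV(x;v)\le c$, and $c>G(x)$ was arbitrary. $\square$

**Proof of Theorem 1.** By Lemma 3, with $W=U\cap\{\pm V>0\}$ and $G=\omega(|V|)$, we may assume $E=D$. Let $u$ be a solution and put $g=V\circ u$.

(a) Suppose $g(0)\le0<g(b)$. Let $a$ be the last zero of $g$ before $b$. Then $z=u(a)\in\partial K$. Take $U$ and $\omega$ from (H$_+$), and move $b$ towards $a$ so that $u([a,b])\subset U$. Since $g>0$ on $(a,b]$, identity (3) gives $D_+g\le\omega(|g|)$ on $(a,b)$. This contradicts Lemma 2.

(b) Suppose that $g(0)<0$ and that $g$ has a first zero $b$. Then $z=u(b)\in K\setminus K^0=\partial K$. Take $U$ and $\omega$ from (H$_-$), and choose $a<b$ with $u([a,b])\subset U$. Since $g<0$ on $[a,b)$, identity (3) again contradicts Lemma 2.

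(c) Suppose $u(0)\in K$ and $u(t)\notin K^0$ for some $t>0$. By (a) and (b), $g$ vanishes on $[0,t]$. So $z=u(0)\in\partial K$, and (3) gives $D_AV(z;f(z))=0$, contrary to the hypothesis. $\square$

## 4. The two variants stated along trajectories

### 4.1. Theorem 1.4 of [8]

Put $[x,y]_+=\lim_{h\downarrow0}(\|x+hy\|-\|x\|)/h$. This bracket is upper semicontinuous, and it is $1$-Lipschitz in $y$. We use Bénilan's inequality in its full form [1, §4.1]: for $u=u(\cdot\,;x,w)$ and $\tilde u=u(\cdot\,;\tilde x,\tilde w)$,
$$e^{-\alpha t}\|u(t)-\tilde u(t)\|\le\|x-\tilde x\|+\int_0^te^{-\alpha s}[u-\tilde u,\,w-\tilde w]_+\,ds.\tag{5}$$

**Corollary 4.** *Let $X$ be any Banach space. Suppose that every $z\in\partial K$ has an open neighbourhood $U\subset\Omega$, a constant $C\ge0$ and a uniqueness function $\omega$ such that:*

*(i) $[x-y,f(x)-f(y)]_+\le C\|x-y\|$ for all $x,y\in U$;*

*(ii) every solution with $u(0)\in D(A)$ satisfies $D_+(V\circ u)(t)\le\omega(V(u(t)))$ for almost every $t$ with $u(t)\in U\setminus K$.*

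*Then $K$ is invariant.*

This contains [8, Thm 1.4], where (i) has $\beta(\|x-y\|)$ on the right for a *slow* function $\beta$. Slow means that $\beta\ge0$ is continuous and nondecreasing, and that there are $m,\tau>0$ with the following property: for all small $a\ge0$, every continuous $\varphi\ge0$ with $\varphi(t)\le a+\int_0^t\beta(\varphi)\,ds$ on $[0,\tau]$ satisfies $\varphi\le ma$. Testing this on $\varphi(t)=a+t\beta(a)$ gives $\beta(a)\le ma/\tau$. So (i) holds after shrinking $U$. The other assumptions of [8], that $f$ is bounded on bounded sets and $\omega$ is nondecreasing, are not needed.

Hypothesis (ii) concerns solutions of (E), so here we do have to construct some. We use Euler's polygon method with frozen forcing.

*Proof.* We verify (H$_+$) with $E=D$. Fix $x\in D\cap U$ with $V(x)>0$. Choose a closed ball $B\subset U\cap\{V>0\}$ about $x$ on which $V$ is Lipschitz and $\|f\|\le M$. By (1), there is $T>0$ such that $u(t;y,w)\in B$ whenever $t\le T$, $y\in D$, $\|y-x\|\le T$ and $\|w\|_\infty\le M$. We consider only such $y$.

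Call a $B$-valued integral solution $u$ with forcing $w$ an *$\varepsilon$-solution* if $\|w-f\circ u\|_\infty\le\varepsilon$. By (5), (i) and Gronwall's inequality, an $\varepsilon$-solution $u$ and an $\tilde\varepsilon$-solution $\tilde u$ satisfy, for $t\le T$,
$$\|u(t)-\tilde u(t)\|\le N\big(\|u(0)-\tilde u(0)\|+(\varepsilon+\tilde\varepsilon)T\big),\qquad N=e^{(\alpha+C)T}.\tag{6}$$

Given $\varepsilon>0$, start from $y$ at $t_0=0$. From time $t_k$ on, use the constant forcing $f(u(t_k))$ until the first time $t_{k+1}$ at which $\|f(u(t_{k+1}))-f(u(t_k))\|=\varepsilon$, or until $T$.

This reaches $T$ in finitely many steps. Otherwise $t_k\uparrow t^*\le T$, and the resulting forcing is bounded by $M$. By Fact A, $u(t_k)$ then converges in $B$. So $f(u(t_k))$ converges, although its consecutive terms are $\varepsilon$ apart, which is impossible.

Thus $\varepsilon$-solutions from $y$ exist on $[0,T]$. By (6), they converge uniformly to some $u_y$ as $\varepsilon\to0$. Their forcings converge boundedly almost everywhere to $f\circ u_y$, so $u_y$ solves (E) by (1).

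Now let $y\in D(A)$ and $q\in Ay$. The constant $y$ is the integral solution with forcing $q$. So (6) and (1) give
$$\|u_y(t+h)-u_y(t)\|\le N\|u_y(h)-y\|\le Ne^{\alpha T}(M+\|q\|)\,h.$$
Hence $V\circ u_y$ is Lipschitz, and (ii) gives
$$V(u_y(h))-V(y)\le\int_0^h\omega(V(u_y(s)))\,ds.$$
By (6), $u_y\to u_x$ uniformly as $y\to x$, so the same inequality holds for $u_x$. Divide by $h$, let $h\downarrow0$ and use (3). This gives $D_AV(x;f(x))\le\omega(V(x))$. $\square$

### 4.2. Theorem 1.2 of [8] needs a correction

That theorem asserts that $K$ is invariant under the following hypothesis.

> **(T)** Every $z\in\partial K$ has a neighbourhood $U$ and a uniqueness function $\omega$ such that each solution with $u(0)=z$ satisfies $D_+(V\circ u)(t)\le\omega(V(u(t)))$ for almost every $t$ with $u(t)\in U\setminus K$.

**Proposition 5.** *Condition (T) implies that $K$ is invariant, provided $V\circ u$ is locally absolutely continuous on $(0,\tau)$ for each solution starting on $\partial K$. Without this proviso the implication is false.*

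The applications of that theorem in [8] do verify absolute continuity, so the correction does not affect them.

*Proof.* In Lemma 2, suppose that $g$ is also locally absolutely continuous on $(a,b)$. Then so is $\psi$, and $\psi(a)<\psi(b)$ forces $\psi'>0$ on a set of positive measure. So the conclusion of Lemma 2 holds on a set of positive measure. The proof of Theorem 1(a) now applies, with (T) for the solution $u(a+\cdot)$ in place of (H$_+$) and (3).

For the counterexample take $X=\Omega=L^2(\mathbb R)$, $f=0$, and let $-A$ generate the right translations. The unique solution from $z=\mathbf 1_{[0,1]}$ is $u(t)=\mathbf 1_{[t,t+1]}$, and
$$\|u(t)-u(s)\|^2=2\min(|t-s|,1).$$
Let $c$ be the Cantor function, extended by $1$ on $[1,\infty)$. It is bounded and Hölder continuous with exponent $\log2/\log3>1/2$. So there is $\kappa>0$ with $\kappa|c(t)-c(s)|\le\|u(t)-u(s)\|$ for all $s,t\ge0$. Define
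$$V(x)=\inf_{s\ge0}\big(\kappa c(s)+\|x-u(s)\|\big).$$
Then $V$ is nonnegative and $1$-Lipschitz, and $V(u(t))=\kappa c(t)$.

If $V(x)=0$, a minimizing sequence has $c(s_n)\to0$. Hence $s_n\to0$ and $x=z$. Thus $K=\{z\}$, which is not invariant. Yet (T) holds, because $(V\circ u)'=0$ almost everywhere. $\square$

The Cantor function is a familiar obstruction to almost-everywhere tangency conditions; compare [3, §3].

## Appendix: the classical proof of Fact B

Let $q_0\in Ay$, so that $S_{q_0}(t)y\equiv y$. Two applications of (1) give
$$\|S_v(t+h)y-S_v(t)y\|\le e^{\alpha t}\|S_v(h)y-y\|\le e^{\alpha(t+h)}\|v-q_0\|\,h.$$
This is the Lipschitz bound. In the linear case, $S_v(t)y=e^{-tA}y+\int_0^te^{-sA}v\,ds$, and both terms lie in $D(A)$.

In a reflexive space, Lipschitz curves are differentiable almost everywhere [9]. Let $x=S_v(t)y$, where $t$ is a time at which the curve has a derivative $p$. By $m$-accretivity, choose $\xi\in D(A)$ and $q\in A\xi$ with
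$$q+(\alpha+1)\xi=v-p+(\alpha+1)x.$$
Put $d=x-\xi$, so that $v-q=p-(\alpha+1)d$. Apply (5) to $S_v(h)x$ and $S_q(h)\xi\equiv\xi$, subtract $\|d\|$, divide by $h$, and let $h\downarrow0$. This gives
$$[d,p]_+-\alpha\|d\|\le[d,v-q]_+=[d,p]_+-(\alpha+1)\|d\|.$$
Hence $d=0$, and $x=\xi\in D(A)$. $\square$
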